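\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}

\title{Extremal Kaehler submanifolds in complex space-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study complex submanifolds of complex space-forms whose induced metric is extremal in the sense of Calabi, for instance of constant scalar curvature. Completeness is not assumed. If the ambient curvature is negative, every such submanifold is totally geodesic. This settles the hyperbolic case of a conjecture of Loi, Salis, and Zuddas. We also prove their conjecture for hypersurfaces, whatever the ambient curvature. If the ambient curvature is positive, a full submanifold of constant scalar curvature, of dimension $n$ and codimension $p\geq2$, satisfies $n\leq 3p-3$. Hence the conjectured homogeneity of Einstein Kaehler submanifolds holds whenever $p\leq (n+2)/3$.
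\end{abstract}

\section{Introduction}
Kaehler submanifolds of constant holomorphic sectional curvature in complex space-forms were determined by Calabi \cite{calabi}. Einstein hypersurfaces were classified by Smyth \cite{smyth} in the complete case, and locally by Chern \cite{chern}. Later, Umehara \cite{umehara} proved that an Einstein Kaehler submanifold of $\C^N$ or of the complex hyperbolic space $\C H^N$ is totally geodesic. In the complex projective space $\C P^N$, such a submanifold is conjectured to be an open part of a homogeneous one (see Loi and Zedda \cite{lz}). This was verified by Tsukada \cite{tsukada} in codimension two and by Hano \cite{hano} for complete intersections. The other cases known to us need a symmetry, as in the work of Salis \cite{salis} on rotation invariant metrics in codimension three.

Less is known if only the scalar curvature is constant, because the equation no longer integrates to a Monge--Amp\`ere equation. Kobayashi \cite{kobayashi} showed that a compact embedded hypersurface of $\C P^{n+1}$ with constant scalar curvature is a hyperplane or a quadric. Loi, Salis, and Zuddas \cite{lsz} considered the wider class of extremal metrics. They conjectured that an extremal Kaehler submanifold of $\C^N$ or $\C H^N$ is totally geodesic, and that one of $\C P^N$ is an open part of a flag manifold. They proved this for radial metrics.

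In this article, we prove their conjecture for $\C H^N$ in every dimension and codimension (Theorem 3.2), and for hypersurfaces of $\C^{n+1}$ and $\C P^{n+1}$ (Theorems 3.4 and 4.3). We also prove that an $n$-dimensional Kaehler submanifold of $\C P^{n+p}$ with constant scalar curvature is an open part of a linear subspace or of a standard quadric, provided that $n\geq 3p-2$ (Corollary 4.5). To our knowledge, this is new for $p\geq3$ even for Einstein metrics. All these results are local. The conjectures for $\C^N$ and $\C P^N$ in arbitrary codimension are not settled here.

We use a polynomial identity, as in the proof of the main lemma of Kenmotsu \cite[Lemma 3.4]{kenmotsu} on parallel mean curvature surfaces. There the structure equations give a polynomial identity in $\sin^2\alpha$, where $\alpha$ is the Kaehler angle. The identity persists for values which the surface never attains, and its term of highest degree forces a constant in the second fundamental form to vanish. Here the variable is the jet of the immersion, and the identity persists on the Zariski closure of the set of jets. In the hyperbolic case this closure always reaches the ideal boundary, however small the submanifold is, and we evaluate the identity there.

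In Section 2, we write the structure equations in polynomial form. Section 3 contains the main lemma and the results for non-positive ambient curvature. Section 4 treats $\C P^N$, and Section 5 lists the questions left open.

\section{Structure equations}
In this section we fix the notation and collect three elementary lemmas. Dimensions are complex unless stated otherwise.

Let $\overline M[4\varepsilon]$ be $\C P^N$, $\C^N$, or $\C H^N$ according as $\varepsilon=1,0$, or $-1$. Let $M$ be a connected complex manifold of dimension $n\geq1$, holomorphically immersed in $\overline M[4\varepsilon]$, with the induced metric $g_{i\bar j}$. We call $M$ {\it full} if it lies in no proper totally geodesic complex submanifold. This can always be arranged by decreasing $N$. Let $S$ be the squared length of the second fundamental form, normalized so that the Gauss equation for the scalar curvature reads
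\begin{equation}\label{gauss}
-g^{i\bar j}\partial_i\partial_{\bar j}\log\det g=\varepsilon n(n+1)-S .
\end{equation}
The submanifold is {\it extremal} if the vector field
$$\xi=\xi^i\partial_i,\qquad \xi^i=g^{i\bar j}\partial_{\bar j}S,$$
is holomorphic. Constant scalar curvature means $\xi=0$.

In affine coordinates, $M$ is locally a graph $f(z)=(z,\varphi(z))$ over a ball $U\subset\C^n$. Put $F=F_0=(1,f)$, $F_i=\partial_iF$, and $F_{ij}=\partial_i\partial_jF$. We denote the standard Hermitian product by $\langle\ ,\ \rangle$.

Suppose that $\varepsilon=\pm1$. Give $V=\C^{N+1}$ the form $(x,y)=x_0\bar y_0+\varepsilon\sum_{j\geq1}x_j\bar y_j$, and extend it to exterior and tensor powers. Then $g_{i\bar j}=\varepsilon\partial_i\partial_{\bar j}\log h$, where $h=(F,F)$. Let $G$ be the Gram matrix of $F_0,\dots,F_n$ and let $D=\det G$. The standard formulas are
\begin{equation}\label{metric}
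\det g=\frac{\varepsilon^nD}{h^{n+1}},\qquad g^{i\bar j}=\varepsilon hG^{i\bar j},\qquad
S=\varepsilon h\,G^{i\bar k}G^{j\bar l}(F_{ij}^\perp,F_{kl}^\perp),
\end{equation}
where $1\leq i,j,k,l\leq n$ and $\perp$ denotes the component orthogonal to $F_0,\dots,F_n$. Let us put
$$\Lambda=F_0\wedge\dots\wedge F_n,\qquad \Lambda^i=(-1)^iF_0\wedge\dots\wedge\widehat{F_i}\wedge\dots\wedge F_n,$$
$$B=\sum_{i,j=1}^n\Lambda^i\otimes\Lambda^j\otimes(\Lambda\wedge F_{ij}).$$
We have $(\Lambda,\Lambda)=D$, $(\Lambda^i,\Lambda^k)=DG^{i\bar k}$, and $(\Lambda\wedge F_{ij},\Lambda\wedge F_{kl})=D(F_{ij}^\perp,F_{kl}^\perp)$. Hence
\begin{equation}\label{S}
D^3S=\varepsilon h\,(B,B).
\end{equation}
Differentiating this and using the second formula of \eqref{metric}, we get
\begin{equation}\label{xi}
D^5\xi^i=hP^i,
\end{equation}
where $P^i$ is a polynomial in $z$, the derivatives of $\varphi$ of order $0,\dots,3$, and their conjugates. The factor $h$ in these two equations is the essential point.

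The next two lemmas are forms of the polarization argument of Calabi \cite{calabi}.

\begin{lemma}
Let $J:U\to\C^m$ be holomorphic, and let $Y$ be the Zariski closure of $J(U)$. Then $Y$ is irreducible. If a polynomial $P(y,\bar y)$ vanishes on $J(U)$, then $P(y,\bar y')=0$ for all $y,y'\in Y$.
\end{lemma}
Proof. The holomorphic functions on $U$ form an integral domain, so $Y$ is irreducible. The function $P(J(z),\overline{J(w)})$ is holomorphic in $(z,\bar w)$ and vanishes for $w=z$, hence identically. Passing to the Zariski closure in each variable in turn proves Lemma 2.1.

\begin{lemma}
Let $u,u',v,v'$ be vector-valued holomorphic functions on $U$ with $\langle u,u'\rangle=\langle v,v'\rangle$. If the values of $u$ lie in the linear span of the values of $u'$, then $u=Lv$ for a constant linear map $L$.
\end{lemma}
Proof. By Lemma 2.1, $\langle u(z),u'(w)\rangle=\langle v(z),v'(w)\rangle$. It suffices to take finitely many $w$ for which the vectors $u'(w)$ form a basis of that span.

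\begin{lemma}
Let $M$ be full and extremal.

{\rm (1)} If $\varepsilon=1$, there are a constant Hermitian matrix $A$ and a holomorphic function $\psi$ such that $hS=\langle AF,F\rangle$ and $\xi F+\psi F=AF$.

{\rm (2)} If $\varepsilon=0$, there are a constant Hermitian matrix $A$, a vector $b$, and a real number $c$ such that $S=\langle Af,f\rangle+2\Re\langle b,f\rangle+c$ and $\xi f=Af+b$.
\end{lemma}
Proof. In case (1), $\partial_{\bar j}S=\xi^ig_{i\bar j}=\partial_{\bar j}(\xi\log h)$. Thus $S=\xi\log h+\psi$ with $\psi$ holomorphic, that is, $hS=\langle u,F\rangle$ for $u=\xi F+\psi F$. In case (2) we find in the same way that $S=\langle u,F\rangle$ for $u=(\psi,\xi f)$. In both cases $\langle u,F\rangle=\langle F,u\rangle$, and the values of $F$ span $\C^{N+1}$. So $u=LF$ by Lemma 2.2, and $L$ is Hermitian by Lemma 2.1, proving Lemma 2.3.

\section{Main lemma}
In this section we evaluate the structure equations at points which do not belong to the submanifold.

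Let $\varepsilon=\pm1$ and let $M$ be extremal. Let $Y$ be the Zariski closure of the image of the holomorphic map
$$z\longmapsto\bigl(z,\ (\partial^\beta\varphi(z))_{|\beta|\leq3},\ \xi^1(z),\dots,\xi^n(z)\bigr).$$
We regard $f$, $F_a$, $\Lambda$, and $\xi^i$ as regular functions on $Y$. Because of the graph form, $F_0,\dots,F_n$ are linearly independent at every point of $Y$. The functions
$$h(y,y')=(F(y),F(y')),\qquad D(y,y')=(\Lambda(y),\Lambda(y'))$$
are regular on the irreducible variety $Y\times\overline Y$, where $\overline Y$ is the conjugate variety.

\begin{lemma}
Let $\varepsilon=\pm1$. Suppose that $M$ is full, extremal, and not totally geodesic. Then $D(y,y')=0$ for all $y,y'\in Y$ with $h(y,y')=0$.
\end{lemma}
Proof. Let $Z$ be an irreducible component of $\{h=0\}\subset Y\times\overline Y$. It has codimension one. Its projection to $Y$ is dense. Otherwise $Z=Y'\times\overline Y$ for a hypersurface $Y'$ of $Y$, and for $y\in Y'$ the non-zero vector $F(y)$ would be orthogonal to all the values of $F$, contrary to fullness.

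Suppose that $D$ does not vanish identically on $Z$. By Lemma 2.1, \eqref{xi} holds on $Y\times\overline Y$. Hence $\xi^i(y)=0$ on $Z$, and therefore on $Y$. So $S$ is a constant. Now \eqref{S} is also a polynomial identity, and it holds on $Y\times\overline Y$. Restricting it to $Z$ gives $S=0$. This contradiction proves Lemma 3.1.

\medskip
The first main result follows from this lemma.

\begin{theorem}
Every extremal Kaehler submanifold of $\C H^N$ is totally geodesic. In particular, this holds for Kaehler submanifolds of constant scalar curvature.
\end{theorem}
Proof. We may assume that $M$ is full. By Lemma 3.1, it suffices to find $y\in Y$ with $h(y,y)=0$ and $D(y,y)\neq0$.

Let $W\subset\C^N$ be the Zariski closure of $f(Y)$. It is irreducible and of positive dimension, hence unbounded, and it meets the unit ball. By generic smoothness, there is a non-empty smooth Zariski open set $W_0\subset W$ such that $f:Y\to W$ has a holomorphic section near each point of $W_0$. In the usual topology, $W_0$ is connected and dense in $W$. Thus $r(x)=|x|^2-1$ takes both signs on $W_0$, and $\{r<0\}$ has a boundary point in $W_0$.

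In a holomorphic chart of $W_0$ at such a point, take a ball contained in $\{r<0\}$ whose boundary meets $\{r=0\}$, say at $x_0$. Since $r$ is subharmonic, Hopf's lemma gives $dr\neq0$ at $x_0$. So $\Gamma=\{r=0\}$ is a smooth real hypersurface of $W_0$ near $x_0$.

Let $y(x)$ be a holomorphic section of $f$ near $x_0$, and write $F_1(y(x))=(0,v(x))$. If a polynomial $P$ vanishes on $W$, then $dP_f(\partial_1f)=0$ on $U$, and this relation persists on $Y$. Hence $v$ is a holomorphic vector field tangent to $W_0$. It has no zeros, and
$$vr=\langle v,x\rangle,\qquad \bar v(vr)=|v|^2>0.$$
If $vr$ vanished on $\Gamma$ near $x_0$, then $v$ and $\bar v$ would be tangent to $\Gamma$, and we would have $\bar v(vr)=0$ there. Therefore $\langle v,x\rangle\neq0$ at some $x\in\Gamma$.

At the point $y=y(x)$ we have $(F,F)=0$ and $(F_1,F)\neq0$. The plane spanned by $F$ and $F_1$ has signature $(1,1)$, so its orthogonal complement is negative definite. Consequently the span of $F_0,\dots,F_n$ is non-degenerate, that is, $D(y,y)\neq0$, proving Theorem 3.2.

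\medskip
In the flat case there is no factor $h$, and we obtain less.

\begin{proposition}
Every extremal Kaehler submanifold of $\C^N$ has constant scalar curvature.
\end{proposition}
Proof. Assume that $M$ is full, and apply Lemma 2.3 (2). After a rigid motion, $A=\mathrm{diag}(a_1,\dots,a_N)$ and $Ab=0$. The local flow of $\xi+\bar\xi$ is induced by the affine maps $x\mapsto e^{tA}x+tb$. Let $g_t$ and $S_t$ be the quantities $g$ and $S$ of the immersion $e^{tA}f+tb$. Writing $f=(f^1,\dots,f^N)$, we have
\begin{equation}\label{flow}
S_t=\sum_ja_je^{2a_jt}|f^j|^2+2t|b|^2+2\Re\langle b,f\rangle+c
\end{equation}
at each point for small $t$, and hence for all real $t$ by analyticity. Since $S_t\geq0$, letting $t\to-\infty$ at a general point gives $a_j\geq0$ for all $j$, and $b=0$. In particular, $g_t\geq g$ for $t\geq0$.

Decompose $\partial_1f\wedge\dots\wedge\partial_nf=\sum_\mu\Theta_\mu$ according to the eigenvalues $\mu$ of $A$ acting as a derivation on $\bigwedge^n\C^N$. By \eqref{gauss}, $S_t$ is the trace with respect to $g_t$ of the non-negative form
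$$\partial_i\partial_{\bar j}\log\sum_\mu e^{2\mu t}|\Theta_\mu|^2 .$$
Let $\mu$ be the largest eigenvalue with $\Theta_\mu\not\equiv0$. At a point where $\Theta_\mu\neq0$, this form converges as $t\to+\infty$, so $S_t$ stays bounded. By \eqref{flow}, $A=0$, proving Proposition 3.3.

\begin{theorem}
Every extremal Kaehler hypersurface of $\C^{n+1}$ is an open part of a hyperplane.
\end{theorem}
Proof. By Proposition 3.3, $S$ is a constant. Suppose that $S>0$. Choose unitary coordinates centered at a point where the Gauss map has maximal rank, so that $f=(z,\varphi)$ with $d\varphi(0)=0$. Put $u=(\partial_i\varphi)$, $a=(\partial_i\partial_j\varphi)$, and $E=1+|u|^2$. Then $g^{i\bar j}=\delta_{ij}-\bar u_iu_j/E$ has eigenvalues at least $1/E$, and $S=E^{-1}g^{i\bar k}g^{j\bar l}a_{ij}\bar a_{kl}$. Hence
\begin{equation}\label{flat}
E^3S=E^2|a|^2-2E|a\bar u|^2+|a(\bar u,\bar u)|^2\geq|a|^2 .
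\end{equation}
Now let $Y$ be the Zariski closure of the image of $(u,a)$. The equality in \eqref{flat} holds on $Y$ by Lemma 2.1, and the inequality holds for any $u$ and any symmetric $a$. So $u:Y\to\C^n$ is proper. Its fibers are compact affine varieties, hence finite.

It follows that $a$ is locally constant along the level sets of $u$ in $U$. Near $0$ their tangent spaces are $\ker a$, so $v^k\partial_ka_{ij}=0$ for $v\in\ker a$. Since $\partial_ka_{ij}$ is symmetric in $i,j,k$, differentiating $av=0$ shows that $\ker a$ is a constant subspace. Thus $\varphi$ does not depend on the corresponding variables. After discarding them, we may assume that $a(0)$ is invertible. Then $u:Y\to\C^n$ is surjective and $\dim Y=n$.

Let $Z$ be an irreducible component of $\{1+\langle u,u'\rangle=0\}\subset Y\times\overline Y$. By properness and a count of dimensions, it maps onto the irreducible hypersurface of $\C^n\times\overline{\C^n}$ with the same equation. On $Z$, the polarization of \eqref{flat} reduces to
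$$a(\bar u',\bar u')\cdot\bar a'(u,u)=0.$$
One factor vanishes identically on $Z$, and by symmetry we may assume that it is the first. Fix $u\neq0$. The affine hyperplane $\{v\mid 1+\sum u_iv_i=0\}$ is then covered by the zero sets of the finitely many quadratic forms $a$ with $(u,a)\in Y$. One of these forms vanishes on the whole hyperplane, and so it is zero. At this point of $Y$, \eqref{flat} gives $S=0$. This contradiction proves Theorem 3.4.

\section{Submanifolds of low codimension}
From now on, $\varepsilon=1$ and $N=n+p$. We first show that an extremal submanifold with $n>p$ is part of a smooth projective variety. For Einstein metrics, the extension in the following lemma is due to Hulin \cite{hulin}.

\begin{lemma}
Every germ of an extremal Kaehler submanifold of $\C P^N$ extends to a complete immersed extremal Kaehler submanifold with bounded second fundamental form.
\end{lemma}
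Proof. We may assume that the germ is full. By \eqref{S} and Lemma 2.3 (1),
$|F\otimes F\otimes B|^2=\langle AF,F\rangle|\Lambda|^6$. So Lemma 2.2 gives a constant linear map $L$ with
\begin{equation}\label{ode}
F\otimes F\otimes B=L(F\otimes\Lambda\otimes\Lambda\otimes\Lambda).
\end{equation}
If $F$ is multiplied by a holomorphic function $\lambda$, both sides are multiplied by $\lambda^{3n+4}$. Under a change of the coordinates $z$, both are multiplied by the cube of the Jacobian. Thus \eqref{ode} does not depend on these choices.

Let $\widetilde M$ be the maximal analytic continuation of the germ, that is, its connected component in the space of germs of $n$-dimensional complex submanifolds of $\C P^N$. By analyticity, $\widetilde M$ is extremal and satisfies \eqref{ode} and $S=\langle AF,F\rangle/h$. In particular, $S$ is bounded.

At any point of $\widetilde M$, choose a unitary basis $e_0,\dots,e_N$ of $V$ in which $F=(1,z,\varphi)$ with $\varphi(0)=0$ and $d\varphi(0)=0$. For $i,k\geq1$, the coefficient of $e_0\wedge\dots\wedge\widehat{e_k}\wedge\dots\wedge e_n$ in $\Lambda^i$ is $\pm\delta_{ik}$. The coefficient of $e_0\wedge\dots\wedge e_n\wedge e_{n+\alpha}$ in $\Lambda\wedge F_{ij}$ is $\partial_i\partial_j\varphi^\alpha$. So \eqref{ode} contains equations
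$$\partial_i\partial_j\varphi=P_{ij}(z,\varphi,\partial\varphi),$$
where the $P_{ij}$ are polynomials whose degrees and coefficients are bounded independently of the point and of the basis.

On each complex line through $0$ this is a holomorphic ODE for $(\varphi,\partial\varphi)$ with initial value zero. By Cauchy's existence theorem, the solution exists and is bounded by $1$ on a disc of a uniform radius $\delta>0$. By Cauchy's estimates, the expansion of $\varphi$ in homogeneous polynomials then converges for $|z|<\delta$. Hence the closed metric balls of some fixed radius in $\widetilde M$ are all compact, and $\widetilde M$ is complete, proving Lemma 4.1.

\medskip
The next proof adapts the Morse theoretic approach to theorems of Barth--Lefschetz type (see Schoen and Wolfson \cite{sw}) to non-compact submanifolds.

\begin{proposition}
Let $M$ be a complete connected immersed Kaehler submanifold of dimension $n$ in $\C P^{n+p}$, with bounded second fundamental form. If $n>p$, then $M$ is compact and embedded.
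\end{proposition}
Proof. Let $\Sigma$ be the pull-back of the Hopf circle bundle to $M$, immersed in the unit sphere of $V$. We denote a point of $\Sigma$ and its image by the same letter. Let $T_x\subset V$ and $\sigma_x$ be the tangent space and the second fundamental form at $x$ of the complex cone over $M$. The second fundamental form of $\Sigma$ in $V$ is $\sigma_x(v,v)-|v|^2x$. It is bounded, and $\Sigma$ is complete and connected. On $\Sigma\times\Sigma$, consider
$$\rho(x,y)=\tfrac12|x-y|^2=1-\Re\langle x,y\rangle .$$

First, we show that {\it a critical point with $\rho>0$ has index at least two}. If $\rho=2$, then $y=-x$, and the Hessian is negative definite on the tangent space of the first factor. If $0<\rho<2$, then $y-(1-\rho)x\perp T_x$ and $x-(1-\rho)y\perp T_y$. Since $(1-\rho)^2\neq1$, every $v\in T_x\cap T_y$ is orthogonal to both $x$ and $y$. Thus $(v,v)$ is tangent to $\Sigma\times\Sigma$, and the Hessian of $\rho$ on this vector equals
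$$-2\rho|v|^2+\Re\langle\sigma_x(v,v)-\sigma_y(v,v),\,x-y\rangle .$$
The last term is the real part of a complex quadratic form. It is therefore non-positive on a real subspace of real dimension $\dim(T_x\cap T_y)\geq n-p+1\geq2$, as required.

The gradient and the Hessian of $\rho$ depend continuously on the data $(x,T_x,\sigma_x,y,T_y,\sigma_y)$. These data lie in a compact set, and the above computation applies to every element of that set. Hence for each $\eta\in(0,2)$ there is $\mu>0$ such that
\begin{equation}\label{index}
\rho\geq\eta,\ \ |\nabla\rho|\leq\mu\quad\Longrightarrow\quad \nabla^2\rho\leq-\mu\ \mbox{ on some real 2-plane}.
\end{equation}

Next, we show that {\it $\{\rho\leq\eta\}$ is connected for every regular value $\eta\in(0,2)$}. A complete manifold of bounded curvature carries a smooth proper function $\psi\geq0$ with $|\nabla\psi|\leq1$ and $|\nabla^2\psi|\leq1$ (see Tam \cite{tam}). Take such a function on $\Sigma\times\Sigma$, and on $\{\rho\geq\eta\}$ put
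$$\chi=\sqrt{\rho-\eta}+\frac{\mu}{4}\psi .$$
This function is proper and non-negative. Since $2\sqrt{\rho-\eta}<3$, an interior critical point of $\chi$ satisfies $|\nabla\rho|<\mu$. By \eqref{index} and the concavity of the square root, $\nabla^2\chi\leq-\mu/3+\mu/4<0$ on a real 2-plane at such a point. In a neighborhood of the boundary $\{\rho=\eta\}$, the function $\chi$ is strictly decreasing along $-\nabla\rho$.

After a small perturbation in the interior, $\chi$ is a Morse function with the same properties. Choose a descending gradient-like field which equals $-\nabla\rho$ near the boundary. By properness, each trajectory either leaves transversally through the boundary or tends to a critical point. The points of the second kind form a union of submanifolds of real codimension at least two, and only finitely many of these meet a given sublevel set. Join two points of $\{\rho\leq\eta\}$ by a path in $\Sigma\times\Sigma$. After a small perturbation the path avoids these submanifolds, and the flow then pushes it into $\{\rho\leq\eta\}$. This proves the connectedness.

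Finally, the geodesics of $\Sigma$ have bounded curvature in $V$. So there is $\delta\in(0,1)$ such that the intrinsic distance satisfies $\mathrm{dist}(x,y)\leq2|x-y|$ whenever $\mathrm{dist}(x,y)\leq\delta$. Take a regular value $\eta$ with $0<\eta<\delta^2/8$. The connected set $\{\rho\leq\eta\}$ contains the diagonal and no pair at distance $\delta$. Hence $\mathrm{dist}(x,y)\leq2|x-y|$ for all pairs with $|x-y|^2\leq2\eta$. Thus $\Sigma\to V$ is injective and $\Sigma$ is totally bounded, proving Proposition 4.2.

\medskip
By the {\it standard quadric} we mean $\{x_0^2+\dots+x_{n+1}^2=0\}\subset\C P^{n+1}$, up to unitary transformations.

\begin{theorem}
Every extremal Kaehler hypersurface of $\C P^{n+1}$ is an open part of a hyperplane or of the standard quadric.
\end{theorem}
Proof. Assume that $M$ is not part of a hyperplane, so that it is full.

Suppose, first, that $n\geq2$. By Lemma 4.1 and Proposition 4.2, $M$ lies in a smooth projective hypersurface $X$ of degree $d\geq2$. For $w\in X$, let $T_w\subset V$ be the tangent space of the cone, and let $\nu_w$ span $T_w^\perp$. Let $Y$ be as in Lemma 3.1. The point $[F(y)]$ lies in $X$ and the vectors $F_a(y)$ are tangent to the cone there for every $y\in Y$, because these are polynomial conditions. The image of $Y$ contains a non-empty Zariski open set $X_0\subset X$. So Lemma 3.1 says that
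\begin{equation}\label{orth}
z,w\in X_0,\quad z\perp w\quad\Longrightarrow\quad \nu_w\in T_z .
\end{equation}

Let $w\in X_0$ be general, and let $C$ be a component of the hyperplane section $X\cap w^\perp$. Since $X$ is full, $C$ is not contained in $X\setminus X_0$. The Gauss map of $X$ is finite and $\dim C\geq1$, so the cone over $C$ has the tangent space $T_z\cap w^\perp$ at a general point $z$. By \eqref{orth}, this space contains $\nu_w$. If $[\nu_w]$ were not in $C$, the projection from $[\nu_w]$ would be finite on $C$, hence an immersion at a general point, which is impossible. Thus $[\nu_w]\in X$ for general $w$, and so for all $w\in X$.

The points $[\nu_w]$ form the conjugate of the dual hypersurface of $X$, whose degree is $d(d-1)^n$. Hence $d(d-1)^n=d$, that is, $d=2$. In suitable unitary coordinates, $X=\{\sum\lambda_jx_j^2=0\}$ with $\lambda_j>0$, and $\nu_w=(\lambda_j\bar w_j)$. Then $\sum\lambda_j^3w_j^2=0$ on $X$, so all the $\lambda_j$ are equal.

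Now let $n=1$, and suppose that $\xi\not\equiv0$. By Lemma 2.3 (1), we can choose the coordinate and rescale $F$ so that $\xi=\partial_z$ and $\partial_zF=AF$. Then $h=\sum c_je^{a_j\tau}$ with $\tau=z+\bar z$ and at least two distinct exponents. Moreover $S=h'/h$ and $g_{1\bar1}=S'$, so \eqref{gauss} becomes
$$(S''/S')'/S'=S-2 .$$
This identity holds for all complex $\tau$. By Hadamard's theorem, $h$ has a complex zero. There $S$ has a simple pole while the left side is finite, a contradiction. So the curvature is constant, and $M$ is part of the standard conic by Calabi \cite{calabi}, proving Theorem 4.3.

\medskip
For the last main result we use three facts about a smooth connected full subvariety $X\subset\C P^{n+p}$ of dimension $n$.
\begin{enumerate}
\item[(a)] If $n\geq p+2$, then $H^2(X,\mathbb Z)$ is generated by the hyperplane class (the theorem of Barth and Larsen \cite{larsen}).
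\item[(b)] If $-K_X$ is ample, then each point lies on a rational curve $C$ with $-K_X\cdot C\leq n+1$ (Mori). If $C$ is a line, the lines of $X$ through this point form a family of dimension at least $-K_X\cdot C-2$. See \cite[Chapters II and V]{kollar}.
\item[(c)] The set of points at which a given hyperplane is tangent to $X$ has dimension at most $p-1$ (Zak's theorem on tangencies \cite[Chapter I]{zak}).
\end{enumerate}
The use of the lines through a point in low codimension is familiar from the work of Ionescu and Russo \cite{ir}. The description of the Gauss map of an Einstein submanifold by forms of a fixed degree is also classical; compare \cite{hano}, \cite{hulin}.

\begin{theorem}
Let $M$ be a full Kaehler submanifold of dimension $n$ in $\C P^{n+p}$ with constant scalar curvature. If $p\geq2$, then $n\leq3p-3$.
\end{theorem}
Proof. Suppose that $n\geq3p-2$. Then $n\geq p+2$. By Lemma 4.1 and Proposition 4.2, we may replace $M$ by a smooth projective variety $X$. Its Ricci form is harmonic, because the scalar curvature is constant. By (a), $X$ is Einstein and $c_1(X)$ is $n+1-k$ times the hyperplane class for an integer $k$. By \eqref{gauss}, $k=S/n>0$.

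First, we prove that $k\leq p-1$. By \eqref{metric}, $\log(D/h^k)$ is pluriharmonic. So locally $|F^{\otimes k}|^2=|\lambda\Lambda|^2$ for a holomorphic function $\lambda$. By Lemma 2.2, $F^{\otimes k}$ is a linear function of $\lambda\Lambda$. If $H(j)$ denotes the dimension of the space of forms of degree $j$ restricted to $X$, this gives
\begin{equation}\label{upper}
H(k)\leq\dim{\textstyle\bigwedge^{n+1}}V=\binom{n+p}{n}+\frac{n+p}{n+1}\binom{n+p-1}{n}.
\end{equation}
On the other hand, $H(j)-H(j-1)$ is at least the corresponding dimension in degree $j$ for a general hyperplane section. After $n$ general sections we reach a finite set spanning $\C P^p$, for which this dimension is $1$ if $j=0$ and at least $p+1$ if $j\geq1$. Summing $n$ times, we obtain
$$H(j)\geq\binom{n+j}{n}+p\binom{n+j-1}{n}.$$
Since $p>(n+p)/(n+1)$, this contradicts \eqref{upper} if $k\geq p$.

It follows that $n+1-k\geq n+2-p>(n+1)/2$. Hence the curves in (b) are lines. Fix $x\in X$. The lines of $X$ through $x$ form a family of dimension at least $n-1-k$.

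Let $T\subset X\times V$ be the bundle of tangent spaces of the cone. By the Euler sequence, $T$ has degree $-k$ on a line $\ell\subset X$. Its annihilator in $X\times V^*$ has rank $p$ and degree $-k$ on $\ell$. By the Riemann--Roch theorem, the annihilator has at least $p-k\geq1$ independent sections over $\ell$, and these are constant covectors. Thus the hyperplanes tangent to $X$ along the whole of $\ell$ form a projective space of dimension at least $p-k-1$.

Let $I$ be the variety of pairs consisting of a line of $X$ through $x$ and a hyperplane tangent to $X$ along it. We have shown that
$$\dim I\geq(n-1-k)+(p-k-1).$$
The hyperplanes tangent at $x$ form a projective space of dimension $p-1$. By (c), each of them is tangent along a family of lines through $x$ of dimension at most $p-2$. So $\dim I\leq2p-3$. Consequently $n\leq p+2k-1\leq3p-3$. This contradiction proves Theorem 4.4.

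\medskip
Applying Theorems 4.3 and 4.4 in the linear span of the submanifold, we get the following.

\begin{corollary}
Let $M$ be a Kaehler submanifold of dimension $n$ in $\C P^{n+p}$ which is Einstein or, more generally, has constant scalar curvature. If $n\geq3p-2$, then $M$ is an open part of a linear subspace, or of the standard quadric in a linear subspace $\C P^{n+1}$.
\end{corollary}

\begin{remark}
The bound in Theorem 4.4 is attained for $p=2$ by the Segre embedding of $\C P^1\times\C P^2$ in $\C P^5$. It is attained for $p=3$ by the Pluecker embedding in $\C P^9$ of the Grassmannian of 2-planes in $\C^5$, which is Einstein.
\end{remark}

\section{Open problems}
Our arguments leave the following questions unanswered.
\begin{enumerate}
\item Is a Kaehler submanifold of $\C^N$ with constant scalar curvature totally geodesic when its dimension and codimension are both at least two? By Proposition 3.3, Theorem 3.4, and Calabi's theorem on curves \cite{calabi}, this is all that remains of the flat case of the conjecture in \cite{lsz}.
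\item Does Corollary 4.5 hold for all $n>2p$, and does it hold for extremal metrics? The Grassmannian in Remark 4.6 shows that $n=2p$ cannot be allowed.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{calabi} E. Calabi, Isometric imbedding of complex manifolds, Ann. of Math. 58 (1953), 1--23.
\bibitem{chern} S. S. Chern, Einstein hypersurfaces in a K\"ahlerian manifold of constant holomorphic curvature, J. Differential Geom. 1 (1967), 21--31.
\bibitem{hano} J. Hano, Einstein complete intersections in complex projective space, Math. Ann. 216 (1975), 197--208.
\bibitem{hulin} D. Hulin, Sous-vari\'et\'es complexes d'Einstein de l'espace projectif, Bull. Soc. Math. France 124 (1996), 277--298.
\bibitem{ir} P. Ionescu and F. Russo, Manifolds covered by lines and the Hartshorne conjecture for quadratic manifolds, Amer. J. Math. 135 (2013), 349--360.
\bibitem{kenmotsu} K. Kenmotsu, Complete parallel mean curvature surfaces in two-dimensional complex space-forms, arXiv:1712.07757.
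\bibitem{kobayashi} S. Kobayashi, Hypersurfaces of complex projective space with constant scalar curvature, J. Differential Geom. 1 (1967), 369--370.
\bibitem{kollar} J. Koll\'ar, Rational curves on algebraic varieties, Springer, 1996.
\bibitem{larsen} M. E. Larsen, On the topology of complex projective manifolds, Invent. Math. 19 (1973), 251--260.
\bibitem{lsz} A. Loi, F. Salis, and F. Zuddas, Extremal K\"ahler metrics induced by finite or infinite-dimensional complex space forms, J. Geom. Anal. 31 (2021), 7842--7865.
\bibitem{lz} A. Loi and M. Zedda, K\"ahler immersions of K\"ahler manifolds into complex space forms, Lect. Notes Unione Mat. Ital. 23, Springer, 2018.
\bibitem{salis} F. Salis, Projectively induced rotation invariant K\"ahler metrics, Arch. Math. 109 (2017), 285--292.
\bibitem{sw} R. Schoen and J. Wolfson, Theorems of Barth--Lefschetz type and Morse theory on the space of paths, Math. Z. 229 (1998), 77--89.
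\bibitem{smyth} B. Smyth, Differential geometry of complex hypersurfaces, Ann. of Math. 85 (1967), 246--266.
\bibitem{tam} L.-F. Tam, Exhaustion functions on complete manifolds, in: Recent advances in geometric analysis, Adv. Lect. Math. 11, International Press, 2010, 211--215.
\bibitem{tsukada} K. Tsukada, Einstein K\"ahler submanifolds with codimension 2 in a complex space form, Math. Ann. 274 (1986), 503--516.
\bibitem{umehara} M. Umehara, Einstein Kaehler submanifolds of a complex linear or hyperbolic space, Tohoku Math. J. 39 (1987), 385--389.
\bibitem{zak} F. L. Zak, Tangents and secants of algebraic varieties, Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.
\end{thebibliography}

\end{document}
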